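\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A short proof of the Murata--Chinen theorem on the residual order of $a\pmod p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $a\geq2$ that is not a perfect power. Under the Generalized Riemann Hypothesis, Murata and Chinen found the densities $\delta_1$ and $\delta_3$ of the primes $p$ for which the order of $a\pmod p$ is $1$ or $3$ modulo $4$. We give a short proof of their theorem in full. The main term comes from a single number field, and all the cases follow from two geometric series. No M\"obius inversion is needed. The proof also gives the sharper error term $O(x\log\log x/\log^2x)$.
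\end{abstract}

\section{Our Result}
Fix an integer $a\geq2$ that is not a perfect power. For a prime $p\nmid a$, let $D(p)$ be the order of $a$ in $(\Z/p\Z)^\times$, and let $I(p)=(p-1)/D(p)$ be its index. Our subject is the size of the set
$$Q_a(x;4,l):=\bigl\{p\leq x\ ;\ p\nmid a,\ D(p)\equiv l\pmod 4\bigr\},\qquad l=1,3.$$
Write $a=a_1a_2^2$ with $a_1$ square free, and let $b$ be the odd part of $a_1$. The letter $q$ always denotes an odd prime, and $\chi$ is the non-principal character modulo $4$. Put
$$c_q=\frac{(1-\chi(q))\,q}{(q^2+1)(q-1)},\qquad C=\prod_q(1-c_q),\qquad
R=\frac C8\prod_{q\mid b}\frac{-2q}{q^3-q^2-q-1}.$$
By GRH we mean the Riemann Hypothesis for the Dedekind zeta functions of the fields
$$K_n=\Q(\zeta_n,a^{1/n}),\qquad \zeta_n=\exp(2\pi\sqrt{-1}/n),\quad a^{1/n}>0.$$

Continuing \cite{CM}, Murata and Chinen obtained the following result. We group their six cases into four rows.

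\begin{thm}[{\cite[Theorem 1.2]{MC}}]\label{th:MC}
Under GRH, for $l=1,3$,
$$\sharp Q_a(x;4,l)=\delta_l\li x+O\left(\frac{x}{\log x\log\log x}\right),$$
with the following values of $\delta_l$:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & \delta_1 & \delta_3\\ \hline
a_1\text{ odd, or }\chi(q)=1\text{ for some }q\mid b & 1/6 & 1/6\\
a_1=2 & 7/48-C/8 & 7/48+C/8\\
\text{any other }a_1\text{ with }b\equiv1\pmod4 & 1/6-R & 1/6+R\\
\text{any other }a_1\text{ with }b\equiv3\pmod4 & 1/6+R & 1/6-R
\end{array}$$
\end{thm}

We prove it in the following form, which has a smaller error term and makes the inequality $\delta_1\leq\delta_3$ evident.

\begin{thm}\label{th:main}
Under GRH, for $l=1,3$,
\begin{equation}\label{eq:asym}
\sharp Q_a(x;4,l)=\delta_l\li x+O\left(\frac{x\log\log x}{\log^2x}\right),
\end{equation}
where $\delta_1$ and $\delta_3$ are determined as follows.

\noindent{\rm(I)} The sum $\delta_1+\delta_3$ is $7/24$ if $a_1=2$, and $1/3$ otherwise.

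\noindent{\rm(II)} If $a_1$ is odd, then $\delta_3=\delta_1$. If $a_1$ is even, then
$$\delta_3-\delta_1=\frac14\prod_{q\mid b}c_q\prod_{q\nmid b}(1-c_q).$$
\end{thm}

To recover the table, note that $c_q=0$ when $\chi(q)=1$, while $c_q/(1-c_q)=2q/(q^3-q^2-q-1)$ when $\chi(q)=-1$. Hence (II) gives $\delta_3-\delta_1=0$ in the first row and $\delta_3-\delta_1=2\chi(b)R$ in the other three.

The proof in \cite{CM,MC} expresses $\delta_l$ by two fourfold series and evaluates them case by case. Zagier shortened the final formula (see the account in \cite{Mo2}). The simplest earlier proof that we know is Moree's \cite{Mo1}, which also covers rational bases and has the error term $O(x/\log^{3/2}x)$. He counts the primes of each index $t$ in suitable progressions, uniformly in $t$, and sums over $t$. He then rearranges the series with the convolution $\mu*\chi$, and evaluates it from the degrees of the fields $K_n$ and a table of the intersections $\Q(\zeta_8)\cap K_{2m}$, $m$ odd.

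We avoid the count for each index, the inclusion--exclusion, the rearrangement and the table of intersections. The key point is that the order can be read directly from a Frobenius element $\zeta_n\mapsto\zeta_n^u$, $a^{1/n}\mapsto\zeta_n^va^{1/n}$ of $p$. As soon as $4I(p)\mid n$, we have
$$D(p)\equiv\frac{u-1}{\gcd(u-1,v,n)}\pmod 4.$$
One value of $n$ serves for almost all $p\leq x$. Moreover, $\chi$ of the right hand side is a product of local factors.

The tools that we combine with this observation are known. The description of the Galois group by one quadratic relation, and its use for splitting a density into local mean values, are the method of Lenstra, Moree and Stevenhagen \cite{LMS}. Akbary and Fakhari \cite{AF} extended that method to multiplicative functions of the index. For densities as Haar measures, see also \cite{Le,JPS}. Lemma \ref{lem:tail} is Hooley's argument \cite{Ho}, applied to prime powers. Both \cite{MC} and \cite{Mo1} already use $\chi$ and observe that the primes $p\equiv1\pmod4$ contribute equally to $\delta_1$ and $\delta_3$. No result of these papers is assumed below. Beyond textbook facts, we quote only the three classical estimates listed in \S4.

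After some examples in \S2, we describe $\Gal(K_n/\Q)$ in \S3. In \S4 we prove (\ref{eq:asym}) with $\delta_l$ given as a probability, and in \S5 we compute this probability. Implied constants may depend on $a$, and $x$ is sufficiently large.

\section{Numerical Examples}
Table 2.1 sets Theorem \ref{th:main} beside the proportions observed for $p\leq10^7$. The latter are derived from the computations in \cite[Tables 2.1 and 2.2]{MC}. Here $C\approx0.64365$. The table plays no part in the proof.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r||c|c||c|r|}
\hline
$a$ & $\delta_1+\delta_3$ & observed & $\delta_3-\delta_1$ & observed\\
\hline\hline
2 & $7/24\approx0.29167$ & $0.29183$ & $C/4\approx0.16091$ & $0.16098$\\
5 & $1/3$ & $0.33358$ & $0$ & $0.00004$\\
6 & $1/3$ & $0.33365$ & $3C/28\approx0.06896$ & $0.06929$\\
10 & $1/3$ & $0.33317$ & $0$ & $-0.00012$\\
14 & $1/3$ & $0.33316$ & $7C/572\approx0.00788$ & $0.00741$\\
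42 & $1/3$ & $0.33341$ & $3C/572\approx0.00338$ & $0.00315$\\
\hline
\end{tabular}

\smallskip
{\bf Table 2.1.} The sum and the difference of the densities.
\end{center}

\section{The Galois Group of $K_n$}
We regard $G_n=\Gal(K_n/\Q)$ as a subset of $A_n=(\Z/n\Z)^\times\times\Z/n\Z$, identifying $\sigma$ with the pair $(u,v)$ for which
$$\sigma(\zeta_n)=\zeta_n^u,\qquad\sigma(a^{1/n})=\zeta_n^va^{1/n}.$$

Up to a rational factor, $\sqrt a$ is the product of $\sqrt{\chi(b)a_1/b}\in\Q(\zeta_8)$ and the Gauss sums $\sqrt{\chi(q)q}\in\Q(\zeta_q)$ for $q\mid b$. So $\sqrt a\in\Q(\zeta_{8b})$, and the automorphism $\zeta_{8b}\mapsto\zeta_{8b}^u$ multiplies $\sqrt a$ by
\begin{equation}\label{eq:kappa}
\kappa(u)=\eta(u)\prod_{q\mid b}\lambda_q(u).
\end{equation}
Here $\lambda_q(u)=\left(\frac uq\right)$ is the Legendre symbol, and $\eta$ is the real character modulo $8$ giving the action on $\sqrt{\chi(b)a_1/b}$. On $\Q(\zeta_8)$, the class $u=-1$ acts as complex conjugation, while $u=5$ fixes $\sqrt{-1}$ and negates $\sqrt{\pm2}$. Thus
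\begin{equation}\label{eq:eta}
\eta(-1)=\chi(b),\qquad
\eta(5)=\begin{cases}1,&\text{if $a_1$ is odd,}\\-1,&\text{if $a_1$ is even.}\end{cases}
\end{equation}

The next lemma is a finite form of \cite[Theorem 2.9]{LMS}.

\begin{lem}\label{lem:group}
For every $n$ we have $\sharp G_n\geq n\varphi(n)/2$. If $8b\mid n$, then equality holds and
$$G_n=\bigl\{(u,v)\in A_n\ ;\ (-1)^v=\kappa(u)\bigr\}.$$
\end{lem}

\begin{proof}
The subgroup $\Gal(K_n/\Q(\zeta_n))$ has the form $\{(1,v)\ ;\ h\mid v\}$ for some $h\mid n$, and $\sharp G_n=n\varphi(n)/h$. This subgroup fixes $a^{1/h}$. So the real field $\Q(a^{1/h})$ lies in $\Q(\zeta_n)$ and is normal over $\Q$. Every conjugate of $a^{1/h}$ is therefore real, and hence equal to $\pm a^{1/h}$. It follows that $a^{2/h}\in\Q$. Since $a$ is not a perfect power, $h\leq2$.

If $8b\mid n$, computing $\sigma(\sqrt a)$ in two ways gives $(-1)^v=\kappa(u)$ on $G_n$. This equation has exactly $n\varphi(n)/2$ solutions in $A_n$, so all of them lie in $G_n$.
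\end{proof}

\begin{lem}\label{lem:frob}
A prime $p\nmid an$ is unramified in $K_n$, and each of its Frobenius elements $(u,v)$ satisfies
$$u\equiv p\pmod n,\qquad\gcd(u-1,v,n)=\gcd(I(p),n).$$
\end{lem}

\begin{proof}
The polynomials $X^n-a$ and $X^n-1$ are separable modulo $p$. So $p$ is unramified, and the $n$-th roots of unity are distinct modulo a prime $\mathfrak P$ above $p$. The Frobenius element of $\mathfrak P$ satisfies
$$\zeta_n^u\equiv\zeta_n^p,\qquad\zeta_n^v\equiv(a^{1/n})^{p-1}\pmod{\mathfrak P}.$$
The first congruence gives $u\equiv p\pmod n$. Hence both greatest common divisors divide $\gcd(p-1,n)$. For $m\mid\gcd(p-1,n)$, the $(n/m)$-th power of the second congruence is $\zeta_m^v\equiv a^{(p-1)/m}$. Thus $m\mid v$ if and only if $m\mid I(p)$.
\end{proof}

\section{The Coefficients $\delta_l$}
In this section we assume GRH. We quote three estimates.

\medskip
\noindent(A) \emph{The effective Chebotarev theorem} (\cite{LO}, in the form of \cite[Th\'eor\`eme 4 and Proposition 6]{Se}). Let $L/\Q$ be a finite Galois extension with group $G$, whose zeta function satisfies the Riemann Hypothesis. Let $r$ be the product of the ramified primes, and let $S\subset G$ be stable under conjugation. The number $\pi_S(x)$ of unramified $p\leq x$ with Frobenius elements in $S$ satisfies
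$$\pi_S(x)=\frac{\sharp S}{\sharp G}\li x+O\bigl(\sharp S\,\sqrt x\,\log(xr\,\sharp G)\bigr),$$
with an absolute implied constant.

\medskip
\noindent(B) \emph{The Brun--Titchmarsh inequality} \cite{MV}. For $n<x$, there are at most $2x/(\varphi(n)\log(x/n))$ primes $p\leq x$ with $p\equiv1\pmod n$.

\medskip
\noindent(C) \emph{Mertens' theorem.} The sum of $1/n$ over the prime powers $n\leq t$ is $\log\log t+c+O(1/\log t)$ for $t\geq2$, where $c$ is a constant.

\medskip
For $L=K_n$ we have $r\leq an$ and $\sharp G\leq n^2$. So the error term in (A) is $O(\sharp S\sqrt x\log x)$, uniformly for $n\leq x$.

\begin{lem}\label{lem:tail}
Uniformly for integers $y\geq1$,
$$\sharp\bigl\{p\leq x\ ;\ p\nmid a,\ I(p)\nmid y!\bigr\}\ll\frac{x}{y\log x}+\frac{x\log\log x}{\log^2x}.$$
\end{lem}

\begin{proof}
For each such $p$, some prime power $n>y$ divides $I(p)$. Note that $p\nmid n$ and $\varphi(n)\geq n/2$. Put $z_1=\sqrt x/\log^3x$ and $z_2=\sqrt x\log x$.

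Suppose $n\leq z_1$. By Lemma \ref{lem:frob}, the Frobenius element of $p$ in $G_n$ is trivial. By (A) and Lemma \ref{lem:group}, the number of these primes is
$$\ll\sum_{y<n\leq z_1}\left(\frac{\li x}{n^2}+\sqrt x\log x\right)\ll\frac{x}{y\log x}+\frac{x}{\log^2x}.$$

Suppose $z_1<n\leq z_2$. Since $p\equiv1\pmod n$, (B) and (C) show that the number of these primes is
$$\ll\frac{x}{\log x}\sum_{\substack{z_1<n\leq z_2\\ n\text{ a prime power}}}\frac1n\ll\frac{x\log\log x}{\log^2x}.$$

Suppose $n>z_2$. Then $D(p)<\sqrt x/\log x$, so $p$ divides $\prod_{1\leq m<\sqrt x/\log x}(a^m-1)$. The logarithm of this product is $O(x/\log^2x)$, and hence so is the number of its prime factors.
\end{proof}

Now choose $(u,v)$ at random from
$$A=\widehat\Z^\times\times\widehat\Z=(\Z_2^\times\times\Z_2)\times\prod_q(\Z_q^\times\times\Z_q),$$
with respect to the Haar probability measure $\PP$. Thus $(u,v)$ modulo $n$ is uniformly distributed on $A_n$, and the components at different primes are independent. For every $n$,
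\begin{equation}\label{eq:prob}
\PP\bigl(n\mid u-1\text{ and }n\mid v\bigr)=\frac1{n\varphi(n)}.
\end{equation}
The probability that some prime power $n>y$ divides both $u-1$ and $v$ is therefore at most $\sum_{n>y}2/n^2\leq2/y$, for each integer $y\geq1$. So almost surely there is a greatest natural number $i$ dividing both, and
\begin{equation}\label{eq:tail}
\PP(i\nmid y!)\leq2/y.
\end{equation}
Put $d=(u-1)/i\in\widehat\Z$. The random variables $i$ and $d$ play the roles of $I(p)$ and $D(p)$.

\begin{prop}\label{prop:delta}
Formula {\rm(\ref{eq:asym})} holds with
$$\delta_l=2\,\PP\bigl((-1)^v=\kappa(u)\text{ and }d\equiv l\pmod4\bigr).$$
\end{prop}

\begin{proof}
Take $y=\lfloor\log x/(10\log\log x)\rfloor$ and $N=4\cdot y!$. Then $N\leq4y^y\leq4x^{1/10}$, and $8b\mid N$ because $x$ is large. For $(u,v)\in G_N$ write $g=\gcd(u-1,v,N)$, and put
$$S=\bigl\{(u,v)\in G_N\ ;\ g\mid y!,\ \ u-1\equiv lg\pmod{4g}\bigr\}.$$
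The congruence makes sense because $g\mid y!$ implies $4g\mid N$. Conjugation in $G_N$ preserves $u$. It also preserves $g$, which is the largest $m\mid N$ such that $(u,v)$ acts trivially on the normal subfield $K_m$. Hence $S$ is stable under conjugation.

Let $p\nmid aN$ and $I(p)\mid y!$. By Lemma \ref{lem:frob}, a Frobenius element of $p$ has $g=I(p)$, and it lies in $S$ if and only if $D(p)\equiv l\pmod4$. Only $O(\log x)$ primes divide $aN$, so Lemma \ref{lem:tail} gives
$$\sharp Q_a(x;4,l)=\pi_S(x)+O\left(\frac{x\log\log x}{\log^2x}\right).$$

Similarly, let $(u,v)\in A$ and $i\mid y!$. Then $\gcd(u-1,v,N)=i$. By Lemma \ref{lem:group}, the reduction of $(u,v)$ modulo $N$ lies in $S$ if and only if $(-1)^v=\kappa(u)$ and $d\equiv l\pmod4$. So (\ref{eq:tail}) gives
$$\delta_l=\frac{2\,\sharp S}{\sharp A_N}+O\left(\frac1y\right)=\frac{\sharp S}{\sharp G_N}+O\left(\frac{\log\log x}{\log x}\right).$$

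Finally, since $\sharp S\leq N^2\ll x^{1/5}$, (A) gives
$$\pi_S(x)=\frac{\sharp S}{\sharp G_N}\li x+O(x^{7/10}\log x).$$
The three formulas together prove (\ref{eq:asym}).
\end{proof}

\section{Proof of Theorem \ref{th:main}}
Write $\EE$ for the mean value on $A$. If $d$ is odd, then $i$ is even because $u-1$ is even, and so $(-1)^v=1$. Proposition \ref{prop:delta} therefore gives
\begin{equation}\label{eq:sumdiff}
\delta_1+\delta_3=\EE\bigl[\chi(d)^2(1+\kappa)\bigr],\qquad
\delta_1-\delta_3=\EE\bigl[\chi(d)(1+\kappa)\bigr].
\end{equation}
Here and below, a character written without an argument is evaluated at $u$.

Write $i=2^{e_2}\prod_qq^{e_q}$, and put
$$w=\chi\left(\frac{u-1}{2^{e_2}}\right),\qquad s_q=\chi(q)^{e_q}.$$
Then $w$ depends only on the component of $(u,v)$ at $2$, and $s_q$ only on the component at $q$. Since $(u-1)/2^{e_2}=d\prod_qq^{e_q}$ and $s_q=\pm1$, we have
\begin{equation}\label{eq:factor}
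\chi(d)=w\prod_qs_q,\qquad\chi(d)^2=w^2.
\end{equation}
It remains to find the local mean values.

\begin{lem}\label{lem:odd}
For every odd prime $q$,
$$\EE[s_q]=1-c_q,\qquad\EE[s_q\lambda_q]=-c_q.$$
\end{lem}

\begin{lem}\label{lem:two}
For every character $\theta$ modulo $8$,
$$\EE[w\theta]=\frac{\theta(-1)(\theta(5)-1)}8,\qquad
\EE[w^2\theta]=\frac{\theta(-1)(\theta(5)+1)}8+\frac{\theta(5)}{16}+\frac1{48}.$$
In particular, $\EE[w]=0$ and $\EE[w^2]=1/3$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:odd}]
By (\ref{eq:prob}),
$$\PP(e_q\text{ is odd})=\sum_{k\geq1}(-1)^{k-1}\PP(e_q\geq k)=\sum_{k\geq1}\frac{(-1)^{k-1}}{q^{2k-1}(q-1)}=\frac{q}{(q^2+1)(q-1)}.$$
Multiplying by $1-\chi(q)$, we get $\EE[1-s_q]=c_q$. If $s_q\neq1$, then $u\equiv1\pmod q$ and $\lambda_q(u)=1$. Hence also $\EE[(1-s_q)\lambda_q]=c_q$. Since $\EE[\lambda_q]=0$, the second formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
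We have $w=\pm1$ exactly when, for some $f\geq1$ and with the same sign,
$$u\equiv1\pm2^f\pmod{2^{f+2}}\quad\text{and}\quad2^f\mid v.$$
These events are disjoint, and each has probability $2^{-f-1}\cdot2^{-f}$. So for $j=1,2$,
$$\EE[w^j\theta]=\sum_{f\geq1}\frac{\theta(1+2^f)+(-1)^j\theta(1-2^f)}{2^{2f+1}}.$$
Modulo $8$, the pair $(1+2^f,1-2^f)$ is $(-5,-1)$ for $f=1$, $(5,5)$ for $f=2$, and $(1,1)$ for $f\geq3$. As $\sum_{f\geq3}4^{-f}=1/48$, both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We insert (\ref{eq:kappa}) and (\ref{eq:factor}) into (\ref{eq:sumdiff}), and use the independence of the components. Dominated convergence allows this for the infinite product too, since $|s_q|=1$ and almost surely $s_q=1$ for all large $q$.

\medskip
\noindent{\bf(I)} We get
$$\delta_1+\delta_3=\frac13+\EE[w^2\eta]\prod_{q\mid b}\EE[\lambda_q].$$
If $b>1$, the product vanishes. If $b=1$, then $a_1=2$ because $a$ is not a square. In that case $\eta(5)=-1$, and Lemma \ref{lem:two} gives
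$$\delta_1+\delta_3=\frac13-\frac1{16}+\frac1{48}=\frac7{24}.$$

\medskip
\noindent{\bf(II)} Since $\EE[w]=0$, we have $\EE[\chi(d)]=0$. By the two lemmas and (\ref{eq:eta}),
\begin{align*}
\delta_1-\delta_3&=\EE[w\eta]\prod_{q\mid b}\EE[s_q\lambda_q]\prod_{q\nmid b}\EE[s_q]\\
&=\frac{\eta(5)-1}8\prod_{q\mid b}\bigl(-\chi(q)c_q\bigr)\prod_{q\nmid b}(1-c_q).
\end{align*}
Here $-\chi(q)c_q=c_q$ for every $q$. The first factor is $0$ if $a_1$ is odd, and $-1/4$ if $a_1$ is even. This proves Theorem \ref{th:main}, and with it Theorem \ref{th:MC}.
\end{proof}

\end{document}
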